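\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\core}{C_0^{\infty}(\Omega)}
\newcommand{\sobloc}{W^{1,p}_{\mathrm{loc}}(\Omega)}
\newcommand{\lloc}{L^{p}_{\mathrm{loc}}(\Omega)}
\newcommand{\Wc}{W_c}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{The energy space of the $p$-Laplacian\\ with potential term}
\author{Claude}
\date{Autonomous unpublished manuscript}

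\begin{document}
\maketitle

\begin{abstract}
Suppose that $Q(u)=\int_\Omega(|\nabla u|^p+V|u|^p)\dx$ is nonnegative on $\core$, where $\Omega\subseteq\R^d$ is an arbitrary domain and $V\in L^\infty_{\mathrm{loc}}(\Omega)$. We solve the problem of Pinchover and Tintarev on the convexity and the energy space of $Q$ for $p\ne2$. The functional is convex if and only if $V\ge0$. It is comparable to a convex functional if and only if it dominates a positive multiple of $\int|\nabla u|^p\dx$, which fails for every Hardy inequality with best constant. For subcritical $Q$, the same condition decides whether the functions of finite energy form a vector space.

For every $V$ we determine the convex envelope of $Q$, up to constants depending only on $p$, and we characterize the distributions $f$ for which $Q-f$ is bounded below. In the subcritical case the envelope defines a Banach space of functions. If $p<2$, each element of this space is a sum of two functions of finite energy; if $p>2$, finite sums need not suffice. If $p<2$ and $Q$ has a ground state $v$, the envelope equals $\int_{\{\nabla v=0\}}|\nabla u|^p\dx$.
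\end{abstract}

\section{Introduction}

A nonnegative Schr\"odinger operator comes with an energy space. In the subcritical case its quadratic form is the square of a norm, the completion of the test functions is a space of functions, and the dual space consists of the data for which the forced energy is bounded below. This paper determines what replaces these facts for the $p$-Laplacian with a potential.

Let $\Omega\subseteq\R^d$ be a domain, $d\ge2$, let $1<p<\infty$, $p'=p/(p-1)$, and let $V\in L^\infty_{\mathrm{loc}}(\Omega)$. Denote by $\Wc$ the space of $W^{1,p}$ functions with compact support in $\Omega$. Our standing assumption is
\begin{equation}\label{Q}
Q(u)=Q_V(u):=\int_\Omega\left(|\nabla u|^p+V|u|^p\right)\dx\ge0\qquad\forall u\in\Wc .
\end{equation}
By \cite[Theorem~2.3]{PT}, the equation
\begin{equation}\label{eq}
-\Delta_pv+V|v|^{p-2}v=0\quad\text{in }\Omega
\end{equation}
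then has a positive solution $v\in C^1(\Omega)$. The ground state alternative \cite[Theorem~1.6]{PT} leaves two possibilities. Either $Q$ is \emph{subcritical}: $Q(u)\ge\int W|u|^p\dx$ for some continuous $W>0$. Or $Q$ is \emph{critical}: the positive solution $v$, called the ground state, is unique up to a factor and is the $\lloc$ limit of test functions $u_k$ with $Q(u_k)\to0$.

Examples show that $Q$ need not be convex when $p\ne2$ \cite{dPEM,FHTT,GS}. In \cite[Problem~6.1]{PT}, Pinchover and Tintarev asked for which potentials it is convex, and whether it has a natural weakly closed domain on which it is weakly lower semicontinuous. Tak\'a\v c and Tintarev \cite{TT} brought in the convex envelope $Q^{**}$, and studied the equation $Q'(u)=f$ for subcritical $Q$ and distributions $f$ such that $Q-f$ is bounded below; see also \cite{SW} for the forced problem. The question of the energy space was taken up again in \cite[Section~9]{PT09} and \cite[Section~4]{PT10}. There it is pointed out that an inequality $Q\le CQ^{**}$ would produce such a space, and a construction for $p>2$ is asked for.

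\begin{definition}\label{defD}
For $u\in\lloc$ put
\[
\bar Q(u):=\inf\Big\{\liminf_{k\to\infty}Q(u_k):\ u_k\in\Wc,\ u_k\to u\text{ in }\lloc\Big\}.
\]
The set $D:=\{u:\bar Q(u)<\infty\}$ is the class of \emph{functions of finite energy}.
\end{definition}

Proposition~\ref{prD} shows that $\bar Q=Q$ on $\Wc$, so we write $Q$ for $\bar Q$ on $D$. It also shows that $D$ is the class considered in \cite[Proposition~3.5]{PT}, and answers the question on weak closedness.

\begin{definition}
The \emph{convex envelope} $Q^{**}(u)$ of $Q$ at $u\in\Wc$ is the infimum of $\sum\theta_iQ(u_i)$ over all finite convex combinations $u=\sum\theta_iu_i$ with $u_i\in\Wc$. For a distribution $f$ put
\[
\|f\|_*:=\sup\{\langle f,u\rangle:\ u\in\core,\ Q(u)\le1\}.
\]
\end{definition}

The functional $Q^{**}$ is convex, even and $p$-homogeneous, so its $p$-th root is a seminorm. Since $Q^{**}\le Q$, this seminorm is continuous on $W_0^{1,p}(\omega)$ for each open $\omega\Subset\Omega$. By homogeneity, $Q-f$ is bounded below if and only if $\|f\|_*<\infty$. In that case $f\in W^{-1,p'}_{\mathrm{loc}}(\Omega)$ and $|\langle f,u\rangle|\le\|f\|_*Q^{**}(u)^{1/p}$ on $\Wc$.

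The first theorem decides when $Q$ itself gives rise to a linear space.

\begin{theorem}\label{thmA}
Let $p\neq2$.
\begin{itemize}
\item[(a)] $Q$ is convex if and only if $V\ge0$ a.e.
\item[(b)] The following conditions are equivalent, where $C$ denotes a constant independent of the functions in $\Wc$:
\begin{itemize}
\item[(i)] $Q\le CQ^{**}$;
\item[(ii)] $Q(u_1+u_2)\le C\,(Q(u_1)+Q(u_2))$;
\item[(iii)] $\int_\Omega|\nabla u|^p\dx\le CQ(u)$;
\item[(iv)] $Q_{(1+\varepsilon)V}\ge0$ for some $\varepsilon>0$.
\end{itemize}
\item[(c)] If $Q$ is subcritical, these conditions hold if and only if $D$ is a vector space.
\end{itemize}
\end{theorem}

Condition (iv) fails whenever \eqref{Q} is a Hardy inequality with its best constant. So the inequality $Q\le CQ^{**}$ is false for all such functionals, and one needs to know what $Q^{**}$ is. Our main result answers this with no assumption on $\Omega$ or $V$ beyond \eqref{Q}. We write $A\asymp B$ if $C^{-1}B\le A\le CB$.

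\begin{theorem}\label{thmB}
Let $1<p<\infty$ and let $v$ be a positive solution of \eqref{eq}. The following hold, with constants depending only on $p$.
\begin{itemize}
\item[(a)] For $u\in\Wc$,
\begin{equation}\label{primal}
Q^{**}(u)\asymp\inf\Big\{\sum_i|\lambda_i|^pQ(vh_i):\ \ u=v\sum_i\lambda_ih_i^p,\ \ \sum_ih_i^p\le1\Big\}.
\end{equation}
Here $\lambda_i\in\R$, the functions $h_i\in\Wc$ are nonnegative and supported in a common compact set, and the series for $u$ converges in $W^{1,p}(\Omega)$.
\item[(b)] Let $f\in W^{-1,p'}_{\mathrm{loc}}(\Omega)$. Then $Q-f$ is bounded below if and only if there is a finite Radon measure $\nu\ge0$ on $\Omega$ such that
\begin{equation}\label{dual}
|\langle f,vh^p\rangle|\le Q(vh)^{1/p}\Big(\int_\Omega h^p\dd\nu\Big)^{1/p'}\qquad\forall\,0\le h\in C_0^1(\Omega).
\end{equation}
Moreover, $\|f\|_*\asymp\inf\nu(\Omega)^{1/p'}$.
\item[(c)] If $p<2$, then for $u\in\Wc$
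\[
Q^{**}(u)\asymp\inf\{Q(u_1)+Q(u_2):\ u=u_1+u_2,\ u_1,u_2\in\Wc\}.
\]
\item[(d)] If $p<2$ and $Q$ is critical, then for $u\in\Wc$
\[
Q^{**}(u)=\int_{\{\nabla v=0\}}|\nabla u|^p\dx .
\]
\end{itemize}
\end{theorem}

By Young's inequality, \eqref{dual} says that for every real $\lambda\ne0$ the functional of the form \eqref{Q} with the distributional potential
\[
V+\frac{(p-1)\nu-p\lambda vf}{|\lambda|^pv^p}
\]
is nonnegative. Part (b) therefore reduces the forced problem, for data of either sign, to the homogeneous positivity problem studied in criticality theory.

The envelope leads to the energy space. For subcritical $Q$ let $X$ be the set of all $u\in\lloc$ for which
\[
\|u\|_X:=\inf\Big\{\sum_{i=1}^\infty Q(u_i)^{1/p}:\ u_i\in D,\ u=\sum_{i=1}^\infty u_i\text{ in }\lloc\Big\}<\infty .
\]

\begin{theorem}\label{thmC}
Let $Q$ be subcritical.
\begin{itemize}
\item[(a)] $X$ is a Banach space, continuously imbedded in $\sobloc$. The space $\core$ is dense in $X$, and $\|u\|_X=Q^{**}(u)^{1/p}$ on $\Wc$. In particular, $X^*=\{f:\|f\|_*<\infty\}$.
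\item[(b)] If $p\ne2$, then $X=D$ if and only if the conditions of Theorem~\ref{thmA}(b) hold.
\item[(c)] If $p<2$, then $X=D+D$.
\item[(d)] Let $p>2$, $p\ne d$, $\Omega=\{0<|x|<1\}$ and $V=-|(d-p)/p|^p|x|^{-p}$. Then $Q$ is subcritical and the linear span of $D$ is a proper subspace of $X$.
\end{itemize}
\end{theorem}

The proofs use two known tools. One is Picone's identity \cite{AH}, with the two-sided estimate of its Lagrangian from \cite{PTT}. The other is the convexity of $Q$ as a function of $|u|^p$ \cite{DS,BF}. The main new step is Lemma~\ref{rounding}, which writes a superposition as in \eqref{primal} as an average of functions of controlled energy. Convexification by means of an additional level variable is familiar from the calibration method; see \cite{BoF}. The measure $\nu$ is obtained by a Hahn--Banach argument of the kind used in the factorization theorems of Pietsch and Pisier \cite{Pi}. A failure of linearity related to Theorem~\ref{thmA}(c), for a nonlocal logarithmic energy with $p=4$, is exhibited in \cite[Proposition~6.6]{Log}.

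Section~\ref{secPic} treats the class $D$. The three theorems are proved in Sections~\ref{secA}, \ref{secB} and \ref{secC}, except for Theorem~\ref{thmC}(d), which is proved in the Appendix. Section~\ref{secOpen} lists what is left open.

\section{Picone identity and functions of finite energy}\label{secPic}

Fix a positive solution $v$ of \eqref{eq} and put $\beta:=\nabla v/v$, a continuous vector field. Let
\[
H(\xi)=H(x,\xi):=|\beta+\xi|^p-|\beta|^p-p|\beta|^{p-2}\beta\cdot\xi\qquad(\xi\in\R^d).
\]
This is a convex function of $\xi$. The vector inequality in the proof of \cite[Lemma~2.2]{PTT} states that
\begin{equation}\label{H}
H(\xi)\asymp|\xi|^2(|\beta|+|\xi|)^{p-2},
\end{equation}
with constants depending only on $p$. Consequently,
\begin{equation}\label{delta}
\begin{gathered}
H(\xi)\le C\max\{t^2,t^p\}\,H(\xi')\quad\text{if }|\xi|\le t|\xi'|,\\
H(\xi+\xi')\le C\,(H(\xi)+H(\xi')).
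\end{gathered}
\end{equation}

For $u\in\sobloc$ put $\xi_u:=\nabla u/u-\beta$ and $L(u):=|u|^pH(\xi_u)$ on $\{u\ne0\}$, and $L(u):=0$ elsewhere. If $u=vw$, then $\xi_u=\nabla w/w$. Expanding $H$ gives
\begin{equation}\label{L}
L(u)=|\nabla u|^p+(p-1)|\beta u|^p-p|u|^{p-2}u\,|\beta|^{p-2}\beta\cdot\nabla u .
\end{equation}
Testing \eqref{eq} with $|u|^p/v^{p-1}$ yields Picone's identity
\[
Q(u)=\int_\Omega L(u)\dx\qquad\forall u\in\Wc .
\]
We record three properties of $L$.

First, by \eqref{H}, considering the cases $|\xi_u|\ge|\beta|/2$ and $|\xi_u|<|\beta|/2$,
\begin{equation}\label{three}
L(u)+|\nabla u|^p\asymp|\nabla u|^p+|\beta u|^p\asymp L(u)+|\beta u|^p .
\end{equation}
In particular, if $Q$ is subcritical, then for each open $\omega\Subset\Omega$
\begin{equation}\label{local}
\|u\|^p_{W^{1,p}(\omega)}\le C_\omega Q(u)\qquad\forall u\in\Wc .
\end{equation}

Second, let $u_k\to u$ in $\lloc$ with $\int L(u_k)\dx$ bounded. By \eqref{three}, $u_k\rightharpoonup u$ in $\sobloc$. On each $\omega\Subset\Omega$ the integral of the first term in \eqref{L} is weakly lower semicontinuous, and the integrals of the other two converge. Hence
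\begin{equation}\label{lsc}
\int_\Omega L(u)\dx\le\liminf_{k\to\infty}\int_\Omega L(u_k)\dx .
\end{equation}

Third, if $U=(\sum_{i=1}^n|u_i|^p)^{1/p}$, then $\xi_U=\sum(|u_i|^p/U^p)\,\xi_{u_i}$. The convexity of $H$ gives
\begin{equation}\label{hidden}
L(U)\le\sum_{i=1}^nL(u_i).
\end{equation}

The next lemma provides cut-off functions adapted to a given element of $D$.

\begin{lemma}\label{cutoff}
Let $u\in D$, let $K\subset\Omega$ be compact and let $\varepsilon>0$. There is $\chi\in\Wc$ with $0\le\chi\le1$, $\chi=1$ on $K$, and
\[
\int_\Omega|u|^pH(\nabla\chi)\dx<\varepsilon .
\]
\end{lemma}

\begin{proof}
Take $u_k\in\Wc$ with $Q(u_k)$ bounded and $u_k\to u$ a.e.\ and in $\lloc$. Take also $\varphi_j\in\core$ with locally finite supports and no common zero, scaled so that $\sum Q(\varphi_j)\le1$. Put
\[
U_k:=\Big(|u_k|^p+\sum_{j\le k}|\varphi_j|^p\Big)^{1/p},\qquad U:=\Big(|u|^p+\sum_j|\varphi_j|^p\Big)^{1/p}.
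\]
Then $U_k\to U$ a.e.\ and in $\lloc$, and $U$ is locally bounded away from zero. By \eqref{hidden} and \eqref{lsc}, the integrals of $L(U_k)$ and $L(U)$ are uniformly bounded.

The function $\zeta_k:=U^{-1}\min\{U,(4U_k-U)_+\}$ belongs to $\Wc$ and takes values in $[0,1]$. Its gradient vanishes a.e.\ outside $A_k:=\{U<4U_k<2U\}$, and on $A_k$ it equals $4(U_k/U)(\xi_{U_k}-\xi_U)$. By \eqref{delta},
\[
\int_\Omega U^pH(\nabla\zeta_k)\dx\le C\int_\Omega(L(U_k)+L(U))\dx\le C_1 .
\]
For a.e.\ $x$ we have $\zeta_k(x)=1$ and $x\notin A_k$ for all large $k$. So the sets $B_k:=\bigcup_{j\ge k}A_j$ decrease to a null set, and we can choose $k_1<k_2<\cdots$ with
\[
\int_{B_{k_{i+1}}}U^pH(\nabla\zeta_{k_i})\dx\le2^{-i}.
\]

Let $\chi_N:=N^{-1}\sum_{i=1}^N\zeta_{k_i}$. Then $\chi_N\to1$ a.e. Split each $\nabla\zeta_{k_i}$ into its parts on $A_{k_i}\setminus B_{k_{i+1}}$ and on $B_{k_{i+1}}$. The first parts have pairwise disjoint supports. Using \eqref{delta} for these, and convexity for the second parts, we get
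\[
\int_\Omega U^pH(\nabla\chi_N)\dx\le C\big(C_1N^{1-\min\{p,2\}}+N^{-1}\big)\to0 .
\]
Finally, fix $\varphi\in\core$ with $0\le\varphi\le1$ and $\varphi=1$ on $K$, and put $\chi:=\varphi+(1-\varphi)\chi_N$. Its gradient is $(1-\varphi)\nabla\chi_N+(1-\chi_N)\nabla\varphi$. By \eqref{delta} and dominated convergence, $\chi$ has the required property for large $N$.
\end{proof}

Let $\sigma_0(t):=3t^2-2t^3$ and $\sigma_1:=1-\sigma_0$.

\begin{lemma}\label{product}
Let $\chi\in\Wc$ with $0\le\chi\le1$, let $z\in\sobloc$ with $\int|z|^pH(\nabla\chi)\dx<\infty$, and let $\sigma\in\{\sigma_0,\sigma_1\}$. Then $\sigma(\chi)z\in\sobloc$ and
\[
L(\sigma(\chi)z)\le C\big(\sigma(\chi)^pL(z)+|z|^pH(\nabla\chi)\big).
\]
\end{lemma}

\begin{proof}
Since $|\nabla\chi|^p\le C(H(\nabla\chi)+|\beta|^p)$, we have $z\nabla\chi\in L^p$. So the product belongs to $\sobloc$. Where it is nonzero,
$\xi_{\sigma(\chi)z}=\xi_z+(\sigma'/\sigma)(\chi)\nabla\chi$.
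On $[0,1]$ we have $(\sigma')^2\le36\sigma$, so $\sigma^p\max\{|\sigma'/\sigma|^2,|\sigma'/\sigma|^p\}$ is bounded. Now apply \eqref{delta}.
\end{proof}

\begin{proposition}\label{prD}
\begin{itemize}
\item[(a)] If $u\in D$, then $u\in\sobloc$ and $\bar Q(u)=\int_\Omega L(u)\dx$, whichever positive solution $v$ is used. There are $u_k\in\Wc$ with $u_k\to u$ in $\sobloc$ and $Q(u_k)\to\bar Q(u)$.
\item[(b)] $\bar Q$ is lower semicontinuous in $\lloc$. In particular, the sets $\{u\in D:\bar Q(u)\le C\}$ are weakly closed in $\sobloc$.
\item[(c)] If $u\in D$, $z\in\sobloc$, $|z|\le C|u|$ and $\int L(z)\dx<\infty$, then $z\in D$.
\item[(d)] If $Q$ is subcritical, $u_i\in D$ and $\sum\bar Q(u_i)<\infty$, then $(\sum|u_i|^p)^{1/p}\in D$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $u,z$ be as in (c). Take compact sets $K_k$ exhausting $\Omega$, and let $\chi_k$ be given by Lemma~\ref{cutoff} for $u$, $K_k$ and $\varepsilon=1/k$. The function $z_k:=\sigma_0(\chi_k)z\in\Wc$ equals $z$ on $K_k$. By Lemma~\ref{product},
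\[
\int_{\Omega\setminus K_k}L(z_k)\dx\le C\int_{\Omega\setminus K_k}L(z)\dx+\frac Ck\to0 .
\]
So $Q(z_k)\to\int L(z)\dx$, which proves (c). For $u\in D$, \eqref{lsc} gives $u\in\sobloc$ and $\int L(u)\dx\le\bar Q(u)$. Taking $z=u$ above gives (a).

Part (b) follows from Definition~\ref{defD} by a diagonal argument and Rellich's theorem. In (d), inequality \eqref{local} extends to $D$ by (a), so $\sum|u_i|^p$ is locally integrable. By (a) and \eqref{hidden}, $\bar Q((\sum_{i\le n}|u_i|^p)^{1/p})\le\sum\bar Q(u_i)$. Let $n\to\infty$ and use (b).
\end{proof}

The set $D$ contains $\core$ and is therefore dense in $\sobloc$. Closedness is thus to be expected only of its sublevel sets, as in (b).

\section{Proof of Theorem~\ref{thmA}}\label{secA}

Let $S_k(t):=k^{-1}\dist(kt,\Z)$. Then $S_k(0)=0$, $0\le S_k\le1/k$, and $|S_k'|=1$ outside a discrete set.

\medskip\noindent{\bf Step 1: part (a).} If $V\ge0$, convexity is clear. Conversely, let $Q$ be convex and fix $\varphi\in\core$. Choose $\zeta\in\core$ equal to $1$ near $\supp\varphi$.

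If $p>2$, then as $t\to0_+$
\begin{align*}
0&\le Q(\zeta+t\varphi)+Q(\zeta-t\varphi)-2Q(\zeta)\\
&=2t^p\int|\nabla\varphi|^p\dx+p(p-1)t^2\int V\varphi^2\dx+o(t^2).
\end{align*}
Hence $\int V\varphi^2\dx\ge0$.

If $p<2$, let $u_k:=T\zeta S_k(x_1)$ with $T>0$. On $\supp\varphi$ we have $|\nabla u_k|=T$ a.e., and $u_k\to0$ uniformly. By \eqref{H}, with $\beta$ replaced by an arbitrary vector $a\neq0$,
$|a+b|^p+|a-b|^p-2|a|^p\le C|a|^{p-2}|b|^2$. Letting $k\to\infty$ in the inequality $Q(u_k+\varphi)+Q(u_k-\varphi)\ge2Q(u_k)$ gives
\[
0\le CT^{p-2}\int|\nabla\varphi|^2\dx+2\int V|\varphi|^p\dx .
\]
Now let $T\to\infty$. In both cases $\varphi$ is arbitrary, so $V\ge0$.

\medskip\noindent{\bf Step 2: part (b).} The identity $Q_{(1+\varepsilon)V}(u)=(1+\varepsilon)Q(u)-\varepsilon\int|\nabla u|^p\dx$ shows that (iii) and (iv) are equivalent. If (iii) holds, then by \eqref{three} $Q$ is comparable to the convex functional $\int(|\nabla u|^p+|\beta u|^p)\dx$, and (i) follows. Since $(Q^{**})^{1/p}$ is a seminorm, (i) implies (ii).

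Assume (ii). Let $u\in\core$, $I:=\int|\nabla u|^p\dx$, $0<s<1$ and $\varphi_k:=sS_k(u)\in\Wc$. Then $\varphi_k\to0$ uniformly, $\supp\varphi_k\subseteq\supp u$, and $\nabla\varphi_k=\pm s\nabla u$ a.e. Therefore
\[
Q(\varphi_k)\to s^pI,\qquad Q(u+\varphi_k)+Q(u-\varphi_k)\to2Q(u)+\gamma(s)I,
\]
where $\gamma(s):=(1+s)^p+(1-s)^p-2\asymp s^2$.

For $p>2$, apply (ii) to $u\pm\varphi_k$ to get $\gamma(s)I\le2C(Q(u)+s^pI)$. For $p<2$, apply it to $2\varphi_k=(u+\varphi_k)-(u-\varphi_k)$ to get $(2s)^pI\le C(2Q(u)+\gamma(s)I)$. In either case a small $s$, depending only on $p$ and $C$, yields (iii).

\medskip\noindent{\bf Step 3: part (c).} If (ii) holds, then $D$ is a vector space by Definition~\ref{defD}.

Suppose that $Q$ is subcritical and (iii) fails. Choose $u_j\in\Wc$ with $Q(u_j)\le2^{-j}$ and $\int|\nabla u_j|^p\dx\to\infty$. By \eqref{three}, $\int|\beta u_j|^p\dx\to\infty$. By Proposition~\ref{prD}(d), $u:=(\sum|u_j|^p)^{1/p}$ belongs to $D$. The measure $\mu:=|\beta u|^p\dx$ is locally finite and has infinite mass.

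We choose inductively pairwise disjoint compact sets $F_j\subset\Omega$, only finitely many of which meet any given compact subset of $\Omega$, with the following properties. We have $1\le\mu(F_j)\le2$. The set $F_j$ is a finite union of closed cubes $P$ with disjoint interiors. For each such $P$ there is $b_P>0$ with
\[
b_P\le|\beta|\le2b_P\ \text{ on }P,\qquad b_P\operatorname{diam}P\le1/j .
\]
The choice is possible because $\{\beta\ne0\}$ with any compact set removed is an open set of infinite $\mu$-measure, and is a countable union of such cubes of $\mu$-measure at most $1$.

Put $s_j:=j^{-1/\min\{p,2\}}$. Define $\psi:=s_jb_P\dist(\cdot,\partial P)$ on each cube $P$ of $F_j$, and $\psi:=0$ elsewhere. Then $\psi$ is locally Lipschitz, and on $F_j$ we have $0\le\psi\le1/j$ and $|\nabla\psi|\asymp s_j|\beta|$ a.e. Hence
\[
\int u^pH(\nabla\psi)\dx\asymp\sum s_j^2,\qquad\int u^p|\nabla\psi|^p\dx\asymp\sum s_j^p,\qquad\int|\beta\psi u|^p\dx<\infty .
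\]

Since $\xi_{(1+\psi)u}=\xi_u+\nabla\psi/(1+\psi)$, it follows from \eqref{delta} that $L((1+\psi)u)$ is integrable if and only if $\sum s_j^2<\infty$. By \eqref{three}, $|\psi\nabla u|^p\le C(L(u)+|\beta\psi u|^p)$ is integrable. Using \eqref{three} again, $L(\psi u)$ is integrable if and only if $\sum s_j^p<\infty$.

Exactly one of the two series converges. By Proposition~\ref{prD}(a) and (c), exactly one of $u+\psi u$ and $\psi u$ belongs to $D$. As $u\in D$, the set $D$ is not a vector space. \qed

\medskip
Part (a) shows that the nonuniqueness found in \cite{dPEM,FHTT} occurs for every potential with a nontrivial negative part, and on arbitrarily small balls.

\begin{corollary}
Let $p\ne2$ and let $\omega\Subset\Omega$ be a ball in which $V<0$ on a set of positive measure. Then for some $f\in W^{-1,p'}(\omega)$ the equation $Q'(u)=f$ has at least two solutions in $W_0^{1,p}(\omega)$.
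\end{corollary}

\begin{proof}
By \cite[Proposition~4.2]{PT}, $Q$ is subcritical in a slightly larger ball. So by \eqref{local} it is coercive on $W^{1,p}_0(\omega)$. It is also weakly lower semicontinuous there. Hence $m(f):=\max_z(\langle f,z\rangle-Q(z))$ is attained for each $f$, and maximizers solve $Q'(z)=f$. Suppose that the maximizer $u_f$ is always unique.

Let $R$ be the convex envelope of $Q$ on $W_0^{1,p}(\omega)$, which is continuous. Fix $u$ and a subgradient $f$ of $R$ at $u$. Then $m(f)=\langle f,u\rangle-R(u)$, and for all $g\in W^{-1,p'}(\omega)$ and $t>0$
\[
t\langle g,u\rangle\le m(f+tg)-m(f)\le t\langle g,u_{f+tg}\rangle .
\]
As $t\to0$, the functions $u_{f+tg}$ form a bounded maximizing family for $m(f)$, so they converge weakly to $u_f$. Thus $u=u_f$, and $Q(u)=R(u)$. So $Q$ is convex on $W_0^{1,p}(\omega)$, contrary to Theorem~\ref{thmA}(a).
\end{proof}

\section{The convex envelope}\label{secB}

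In this section all constants $C$ depend only on $p$. We start with two lemmas. The first splits a function according to the size of its values.

\begin{lemma}\label{splitting}
Let $u\in\Wc$ and $\Lambda:=\{\pm2^j:j\in\Z\}$. There are nonnegative $h_\lambda\in\Wc$, $\lambda\in\Lambda$, supported in $\supp u$, such that
\[
u=v\sum_{\lambda}\lambda h_\lambda^p\ \text{ in }W^{1,p}(\Omega),\qquad\sum_\lambda h_\lambda^p\le1,\qquad\sum_\lambda|\lambda|^pQ(vh_\lambda)\le CQ(u).
\]
If $u\in C^1_0(\Omega)$, then $h_\lambda\in C_0^1(\Omega)$.
\end{lemma}

\begin{proof}
Let $\kappa(s):=\exp(-1/((4s-1)(1-s)))$ for $1/4<s<1$, and $\kappa:=0$ elsewhere. Put
\[
\eta(s):=\Big(s\,\kappa(s)\Big/\sum_{j\in\Z}\kappa(2^{-j}s)\Big)^{1/p}\quad\text{for }s>0,\qquad\eta(s):=0\quad\text{for }s\le0 .
\]
All positive powers of $\eta$ are smooth. In particular, $\eta^{p-2}(\eta')^2$ is bounded on $\{\eta>0\}$. For every $t\in\R$,
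\[
\sum_\lambda\lambda\,\eta(t/\lambda)^p=t,\qquad\sum_\lambda\eta(t/\lambda)^p\le1,
\]
and at most two terms are nonzero.

Let $w:=u/v$ and $h_\lambda:=\eta(w/\lambda)$. The partial sums of the first series are uniformly Lipschitz in $t$, and their derivatives tend to $1$ for $t\ne0$. This gives the convergence in $W^{1,p}(\Omega)$.

Where $h_\lambda>0$ we have $|\lambda|\le4|w|$ and $\nabla h_\lambda/h_\lambda=(s\eta'(s)/\eta(s))\,\xi_u$, with $s=w/\lambda$. By \eqref{delta}, $|\lambda|^pL(vh_\lambda)\le CL(u)$ there. Sum over $\lambda$ and integrate.
\end{proof}

The second lemma goes in the opposite direction, and allows the pieces to overlap arbitrarily. At each point $x$ we form the mixture of exponential distributions with means $\lambda_i$ and weights $h_i(x)^p$. The quantiles of this mixture, as functions of $x$, have small energy on average.

\begin{lemma}\label{rounding}
Let $\lambda_1,\dots,\lambda_n\in\R$, and let $h_1,\dots,h_n\in\Wc$ be nonnegative with $\sum h_i^p\le1$. Then
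\[
Q^{**}\Big(v\sum_{i=1}^n\lambda_ih_i^p\Big)\le C_0\sum_{i=1}^n|\lambda_i|^pQ(vh_i),
\]
where $C_0$ depends only on $p$.
\end{lemma}

\begin{proof}
Since $(Q^{**})^{1/p}$ is a seminorm, we may treat positive and negative $\lambda_i$ separately. So let all $\lambda_i>0$. Put $\pi_i:=h_i^p\in\Wc$, and for $s\ge0$
\[
T(x,s):=\sum_i\pi_i(x)e^{-s/\lambda_i},\qquad\rho_i(x,s):=\frac{\pi_i(x)}{\lambda_i}e^{-s/\lambda_i},\qquad\rho:=\sum_i\rho_i=-\partial_sT .
\]
For $0<\tau<1$ let $g_\tau(x)$ be the root $s$ of $T(x,s)=\tau$ if $\sum\pi_i(x)>\tau$, and let $g_\tau(x):=0$ otherwise. Since $T\le1$, Fubini's theorem gives
\begin{equation}\label{mean}
\int_0^1g_\tau(x)\dd\tau=\int_0^\infty T(x,s)\dd s=\sum_i\lambda_i\pi_i(x).
\end{equation}

At the root, $\rho\ge\tau/\max\lambda_i$. Hence $g_\tau$ is a Lipschitz function of $(\pi_1,\dots,\pi_n)$, smooth where it is positive. So $g_\tau\in\Wc$, its support lies in $\bigcup\supp h_i$, and a.e.\ on $\{g_\tau>0\}$
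\[
\frac{\nabla g_\tau}{g_\tau}=\frac1{s\rho}\sum_ie^{-s/\lambda_i}\nabla\pi_i=\sum_i\frac{\rho_i}{\rho}\,\frac{p\lambda_i}{s}\,\frac{\nabla h_i}{h_i},\qquad s=g_\tau(x).
\]
Indices with $h_i(x)=0$ are omitted, since $\nabla\pi_i=0$ a.e.\ on that set.

The last sum is a convex combination. Fix $x$ and substitute $\tau=T(x,s)$. Jensen's inequality, \eqref{delta} and the substitution $s=\lambda_it$ give, for a.e.\ $x$,
\begin{align*}
\int_0^1L(vg_\tau)\dd\tau&\le v^p\sum_i\int_0^\infty s^p\rho_i\,H\Big(\frac{p\lambda_i}{s}\frac{\nabla h_i}{h_i}\Big)\dd s\\
&\le C\sum_i\lambda_i^pL(vh_i)\int_0^\infty t^p\max\{t^{-2},t^{-p}\}e^{-t}\dd t .
\end{align*}
The last integral is finite because $p>1$. Thus
\begin{equation}\label{avg}
\int_0^1Q(vg_\tau)\dd\tau\le C\sum_i\lambda_i^pQ(vh_i).
\end{equation}

We have $g_\tau\le(\max\lambda_i)\log(1/\tau)$. Together with \eqref{avg} and \eqref{three}, this shows that $\tau\mapsto vg_\tau$ is Bochner integrable in $W_0^{1,p}(\omega)$ for a fixed $\omega\Subset\Omega$. On that space $Q^{**}$ is convex and continuous, and $Q^{**}\le Q$. The lemma follows from \eqref{mean}, \eqref{avg} and Jensen's inequality.
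\end{proof}

\noindent{\it Proof of Theorem~\ref{thmB}.}
(a) Let $M(u)$ be the infimum in \eqref{primal}. Lemma~\ref{rounding} and the continuity of $Q^{**}$ give $Q^{**}\le C_0M$. Lemma~\ref{splitting} gives $M\le CQ$.

Moreover, $M$ is convex. Indeed, given representations of $u_0$ and $u_1$, multiply their functions $h_i$ by $(1-\theta)^{1/p}$ and $\theta^{1/p}$, respectively, and merge the two sequences. This represents $(1-\theta)u_0+\theta u_1$, and its cost is the corresponding convex combination of the two costs. Therefore $M\le CQ^{**}$.

\medskip
(b) Assume \eqref{dual} and let $u\in\core$. By Lemma~\ref{splitting} and H\"older's inequality,
\begin{align*}
\langle f,u\rangle=\sum_\lambda\lambda\langle f,vh_\lambda^p\rangle
&\le\Big(\sum_\lambda|\lambda|^pQ(vh_\lambda)\Big)^{1/p}\Big(\int\sum_\lambda h_\lambda^p\dd\nu\Big)^{1/p'}\\
&\le CQ(u)^{1/p}\nu(\Omega)^{1/p'} .
\end{align*}

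Conversely, let $\|f\|_*=1$, so that $\langle f,u\rangle\le Q^{**}(u)+1$ on $\Wc$. For $\lambda\in\R$ and $0\le h\in C_0^1(\Omega)$ put
\[
c(\lambda,h):=\lambda\langle f,vh^p\rangle-C_0|\lambda|^pQ(vh).
\]
By Lemma~\ref{rounding}, $\sum c(\lambda_i,h_i)\le1$ for every finite family with $\sum h_i^p\le1$. Since $c$ is $p$-homogeneous in $h$, it follows that
\begin{equation}\label{MO}
\sum_ia_ic(\lambda_i,h_i)\le\sup_\Omega\sum_ia_ih_i^p\qquad\text{for all finite families and all }a_i\ge0 .
\end{equation}

We use the Mazur--Orlicz form of the Hahn--Banach theorem \cite{MO}. It states the following for a sublinear functional $N$ on a real vector space, vectors $y_\alpha$ and real numbers $c_\alpha$. If $\sum a_ic_{\alpha_i}\le N(\sum a_iy_{\alpha_i})$ for all finite families with $a_i\ge0$, then there is a linear functional $\ell\le N$ with $\ell(y_\alpha)\ge c_\alpha$ for all $\alpha$.

Apply this to the continuous functions with compact support in $\Omega$, with $N(\varphi)=\sup\varphi_+$. The functional $\ell$ is positive and has norm at most $1$. So by \eqref{MO} there is a Radon measure $\nu\ge0$ with $\nu(\Omega)\le1$ and
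\[
\lambda\langle f,vh^p\rangle\le C_0|\lambda|^pQ(vh)+\int h^p\dd\nu\qquad\text{for all }\lambda,h .
\]
Optimizing in $\lambda$ gives \eqref{dual} with the factor $2C_0^{1/p}$ on the right. This factor can be absorbed into $\nu$.

\medskip
(c) The inequality $Q^{**}(u_1+u_2)\le2^{p-1}(Q(u_1)+Q(u_2))$ is immediate. For the converse, put $G(a,s):=s^2(|\beta|a+s)^{p-2}$ for $a,s\ge0$. By \eqref{H},
\begin{equation}\label{G}
L(vw)\asymp v^pG(|w|,|\nabla w|).
\end{equation}
The function $G$ is increasing in $s$, satisfies $G(a,2s)\le4G(a,s)$, and is nonincreasing in $a$ because $p<2$.

Let $u=vw$, and let $w=\sum\theta_iw_i$ be a finite convex combination in $\Wc$. Put $h:=(\sum\theta_i|w_i|^p)^{1/p}$. Then $h\ge\sum\theta_i|w_i|\ge|w|$. By \eqref{hidden},
\[
Q(vh)\le\sum\theta_iQ(vw_i).
\]
Let $s_i:=|\nabla w_i|$, $t_i:=|\beta||w_i|+s_i$ and $s:=\sum\theta_is_i\ge|\nabla w|$. The Cauchy--Schwarz inequality and the concavity of $t^{2-p}$ give
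\[
s^2\le\Big(\sum\theta_is_i^2t_i^{p-2}\Big)\Big(\sum\theta_it_i^{2-p}\Big)\le\Big(\sum\theta_iG(|w_i|,s_i)\Big)(|\beta|h+s)^{2-p}.
\]
Hence $G(h,|\nabla w|)\le G(h,s)\le\sum\theta_iG(|w_i|,s_i)$. Since $w+2h\ge h$,
\[
G(w+2h,|\nabla(w+2h)|)\le C\big(G(h,|\nabla w|)+G(h,|\nabla h|)\big).
\]
So the decomposition $u=v(w+2h)-2vh$ has total energy at most $C\sum\theta_iQ(vw_i)$.

\medskip
(d) Let $Z:=\{\nabla v=0\}$. On $Z$ we have $L(u)=|\nabla u|^p$. So the convex functional $\int_Z|\nabla u|^p\dx$ lies below $Q$, and hence below $Q^{**}$.

For the converse, let $u=vw\in\Wc$ and $K:=\supp u$. Criticality gives $v\in D$, and $L(v)=0$. By Lemmas~\ref{cutoff} and \ref{product}, there are $z_k\in\Wc$ with $z_k=v$ on $K$ and $Q(z_k)\to0$. For fixed $t>0$,
\[
Q^{**}(u)^{1/p}\le Q(u+tz_k)^{1/p}+tQ(z_k)^{1/p}\longrightarrow\Big(\int_KL(u+tv)\dx\Big)^{1/p}.
\]
On $Z$ we have $L(u+tv)=|\nabla u|^p$. Off $Z$, \eqref{G} shows that $L(u+tv)\to0$ as $t\to\infty$, and that $L(u+tv)\le Cv^p|\nabla w|^p$. Dominated convergence completes the proof. \qed

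\begin{remark}
Let $p<2$ and let $Q$ be critical. By (d) and the Hahn--Banach theorem, $Q-f$ is bounded below if and only if $f=-\nabla\cdot F$ for some $F\in L^{p'}(\Omega;\R^d)$ vanishing outside $\{\nabla v=0\}$. If that set has measure zero, then $Q^{**}=0$ and only $f=0$ qualifies. This is the case for the sharp Hardy inequality in $\R^d\setminus\{0\}$, where $v=|x|^{(p-d)/p}$. For the first Dirichlet eigenvalue of a smooth bounded domain, unboundedness of $Q-f$ for $p<2$ is a known feature of the nonlinear Fredholm alternative \cite{DH}.

For $p\ge2$ no such collapse occurs: \eqref{H} gives $Q^{**}(u)\ge c\int v^p|\nabla(u/v)|^p\dx$, so $(Q^{**})^{1/p}$ is a norm on $\Wc$.
\end{remark}

\section{The energy space}\label{secC}

\noindent{\it Proof of Theorem~\ref{thmC}(a)--(c).}
(a) Inequality \eqref{local} holds on $D$. So a series with $\sum Q(u_i)^{1/p}<\infty$ converges absolutely in $\sobloc$, and $\|u\|^p_{W^{1,p}(\omega)}\le C_\omega\|u\|_X^p$. Thus $\|\cdot\|_X$ is a norm. An absolutely convergent series in $X$ converges in $X$, as one sees by merging almost optimal decompositions of its terms. Hence $X$ is complete.

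Finite sums of elements of $D$ are dense in $X$. Let $z\in D$, and let $\chi$ be given by Lemma~\ref{cutoff} for $z$, $K$ and $\varepsilon$. By Lemma~\ref{product} and Proposition~\ref{prD}(c),
\[
\|z-\sigma_0(\chi)z\|_X^p\le Q(\sigma_1(\chi)z)\le C\int_{\Omega\setminus K}L(z)\dx+C\varepsilon .
\]
So $\Wc$ is dense in $X$, and by mollification so is $\core$.

Let $u\in\Wc$. The triangle inequality and the convexity of $t^p$ give $\|u\|_X^p\le Q^{**}(u)$. For the reverse inequality, let $u=\sum u_i$ with nonzero $u_i\in D$ and $A:=\sum Q(u_i)^{1/p}<\infty$. Put $\theta_i:=Q(u_i)^{1/p}/A$ and $g_i:=u_i/\theta_i$. Then
\[
\sum\theta_i=1,\qquad u=\sum\theta_ig_i,\qquad Q(g_i)=A^p .
\]
By Proposition~\ref{prD}(d), $U:=(\sum\theta_i|g_i|^p)^{1/p}\in D$.

Given $\varepsilon>0$, choose a compact $K\supseteq\supp u$ with $\sum\theta_i\int_{\Omega\setminus K}L(g_i)\dx<\varepsilon$. Let $\chi$ be given by Lemma~\ref{cutoff} for $U$, $K$ and $\varepsilon$, and put $z_i:=\sigma_0(\chi)g_i$. These functions are supported in $\supp\chi$, and $u=\sum\theta_iz_i$. By Lemma~\ref{product},
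\[
\sum\theta_iQ(z_i)\le A^p+C\varepsilon+C\int U^pH(\nabla\chi)\dx\le A^p+2C\varepsilon .
\]
By \eqref{local}, the series $\sum\theta_iz_i$ converges in $W_0^{1,p}(\omega)$ for some $\omega\Subset\Omega$. Since $Q^{**}$ is convex and continuous there, $Q^{**}(u)\le A^p+2C\varepsilon$. Hence $Q^{**}(u)=\|u\|_X^p$. The description of $X^*$ follows from this and the density of $\core$.

\medskip
(b) If $Q\le CQ^{**}$, then by (a) each $u\in X$ is an $\lloc$ limit of test functions of bounded energy, so $u\in D$. Conversely, if $X=D$, then $D$ is a vector space and Theorem~\ref{thmA}(c) applies.

\medskip
(c) Let $u\in X$, and let $u_k\in\core$ converge to $u$ in $X$. By (a) and Theorem~\ref{thmB}(c), we can write $u_k=a_k+b_k$ with $a_k,b_k\in\Wc$ of bounded energy. By \eqref{local} and Rellich's theorem, along a subsequence $a_k\to a$ and $b_k\to b$ in $\lloc$. Then $a,b\in D$ and $u=a+b$. \qed

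\section{Open problems}\label{secOpen}

We have not computed $Q^{**}$ exactly, except in Theorem~\ref{thmB}(d) and in the convex case. Elsewhere our formulas hold up to constants depending on $p$.

\begin{problem}
Find an explicit exact formula for $Q^{**}$ when $Q$ is the Hardy functional in a ball.
\end{problem}

Under the conditions of Theorem~\ref{thmA}(b), the norm of $X$ is equivalent to $(\int(|\nabla u|^p+|\beta u|^p)\dx)^{1/p}$, so $X$ is reflexive.

\begin{problem}
For which subcritical $Q$ is $X$ reflexive? For $p>2$, for which $Q$ does $D$ span $X$?
\end{problem}

\appendix
\section{Appendix: Finite sums do not suffice for $p>2$}

We prove Theorem~\ref{thmC}(d). The function $v=|x|^{(p-d)/p}$ solves \eqref{eq} in $\R^d\setminus\{0\}$. So $Q$ is subcritical in $\Omega$ by \cite[Proposition~4.2]{PT}. Use the coordinates $t=-1-\log|x|>-1$ and $y=x/|x|$, and let $\nabla_c$ be the gradient on the cylinder. By \eqref{H}, for $vw\in D$
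\begin{equation}\label{cyl}
Q(vw)\asymp\iint\left(|\nabla_cw|^p+|w|^{p-2}|\nabla_cw|^2\right)\dd t\dd y .
\end{equation}

Suppose that $D$ spans $X$. The sets $\{u_1+\dots+u_k:u_i\in D,\ Q(u_i)\le k\}$ are compact in $\lloc$, hence closed in $X$, and they cover $X$. By Baire's theorem one of them contains a ball. Taking differences and using homogeneity, we find $k$ and $A$ such that every $u\in X$ is a sum of $k$ elements of $D$ with total energy at most $A\|u\|_X^p$.

Let $J:=8k+1$, let $R$ be a large even integer, and put $\ell_j:=R^j$ and $T:=2\ell_J$. All constants below are independent of $R$. For $1\le j\le J$ let
\[
w_j(t):=\ell_j^{2/p}\dist(t/\ell_j,\Z)\quad\text{for }0\le t\le T,\qquad w_j:=0\quad\text{elsewhere},
\]
and let $w:=\sum_jw_j$. By \eqref{cyl}, $Q(vw_j)\le CT$, so $\|vw\|_X^p\le CJ^pT$. Hence $w=g_1+\dots+g_k$ with $vg_i\in D$ and $\sum Q(vg_i)\le A_1T$.

Put $\psi_i:=|g_i|^{p/2}\operatorname{sgn}g_i$. By \eqref{cyl} and Fubini's theorem, we can fix $y$ so that, as functions of $t$, the $\psi_i$ are locally absolutely continuous, $w=\sum g_i$, and
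\begin{equation}\label{H1}
\sum_i\int|\psi_i'|^2\dd t\le A_2T .
\end{equation}

Fix $j$, and write $\Delta g(t):=g(t+\ell_j/2)-g(t)$ for $0\le t\le T/2$. For $n<j$ we have $\Delta w_n=0$ by periodicity. For large $R$,
\[
\sum_{n>j}|\Delta w_n|\le\ell_j^{2/p}\sum_{m\ge1}R^{-m(1-2/p)}\le\ell_j^{2/p}/16 .
\]
Also, $|\Delta w_j|\ge\ell_j^{2/p}/8$ on a set of measure $3T/8$. By \eqref{H1} and Chebyshev's inequality, there is a constant $B$ such that $\max_i|\Delta\psi_i|\le B\ell_j$ outside a set of measure $T/8$. So for each $t$ in a set of measure at least $T/4$ there is an index $i$ with
\[
|\Delta g_i(t)|\ge\frac{\ell_j^{2/p}}{16k},\qquad|\Delta\psi_i(t)|\le B\ell_j .
\]

For such $t$ and $i$ let $m:=\max\{|\psi_i(t)|,|\psi_i(t+\ell_j/2)|\}$. The first inequality gives $m\ge c_1\ell_j$. If $m\ge2B\ell_j$, then the two values of $\psi_i$ have the same sign and modulus at least $m/2$. In that case $|\Delta g_i(t)|\le(m/2)^{2/p-1}B\ell_j$. As $p>2$, we conclude in either case that $m\le c_2\ell_j$. Therefore the set
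\[
F_j:=\{t\in[0,T]:\ c_1\ell_j\le|\psi_i(t)|\le c_2\ell_j\text{ for some }i\}
\]
has measure at least $T/8$.

If $R>c_2/c_1$, the intervals $[c_1\ell_j,c_2\ell_j]$ are pairwise disjoint. Then each $t$ lies in at most $k$ of the sets $F_j$. Hence $JT/8\le kT$, which contradicts the choice of $J$. \qed

\begin{thebibliography}{99}

\bibitem{AH} W.~Allegretto and Y.~X.~Huang, A Picone's identity for the $p$-Laplacian and applications, {\em Nonlinear Anal.} {\bf 32} (1998), 819--830.

\bibitem{BoF} G.~Bouchitt\'e and I.~Fragal\`a, A duality theory for non-convex problems in the calculus of variations, arXiv:1607.02878.

\bibitem{BF} L.~Brasco and G.~Franzina, Convexity properties of Dirichlet integrals and Picone-type inequalities, arXiv:1403.0280.

\bibitem{dPEM} M.~del Pino, M.~Elgueta and R.~Man\'asevich, A homotopic deformation along $p$ of a Leray--Schauder degree result and existence for $(|u'|^{p-2}u')'+f(t,u)=0$, $u(0)=u(T)=0$, $p>1$, {\em J. Differential Equations} {\bf 80} (1989), 1--13.

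\bibitem{DS} J.~I.~D\'{\i}az and J.~E.~Sa\'a, Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires, {\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 305} (1987), 521--524.

\bibitem{DH} P.~Dr\'abek and G.~Holubov\'a, Fredholm alternative for the $p$-Laplacian in higher dimensions, {\em J. Math. Anal. Appl.} {\bf 263} (2001), 182--194.

\bibitem{FHTT} J.~Fleckinger-Pell\'e, J.~Hern\'andez, P.~Tak\'a\v c and F.~de Th\'elin, Uniqueness and positivity for solutions of equations with the $p$-Laplacian, in {\em Reaction Diffusion Systems}, Lecture Notes in Pure and Appl. Math. 194, Dekker, 1998, 141--155.

\bibitem{GS} J.~Garc\'{\i}a-Meli\'an and J.~Sabina de Lis, Maximum and comparison principles for operators involving the $p$-Laplacian, {\em J. Math. Anal. Appl.} {\bf 218} (1998), 49--65.

\bibitem{MO} S.~Mazur and W.~Orlicz, Sur les espaces m\'etriques lin\'eaires (II), {\em Studia Math.} {\bf 13} (1953), 137--179.

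\bibitem{PTT} Y.~Pinchover, A.~Tertikas and K.~Tintarev, A Liouville-type theorem for the $p$-Laplacian with potential term, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 25} (2008), 357--368.

\bibitem{PT} Y.~Pinchover and K.~Tintarev, Ground state alternative for $p$-Laplacian with potential term, {\em Calc. Var. Partial Differential Equations} {\bf 28} (2007), 179--201; arXiv:math/0511039.

\bibitem{PT09} Y.~Pinchover and K.~Tintarev, On positive solutions of $p$-Laplacian-type equations, arXiv:0901.0847.

\bibitem{PT10} Y.~Pinchover and K.~Tintarev, On the Hardy--Sobolev--Maz'ya inequality and its generalizations, arXiv:1003.2374.

\bibitem{Pi} G.~Pisier, Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations, {\em Math. Ann.} {\bf 276} (1986), 105--136.

\bibitem{SW} A.~Szulkin and M.~Willem, On some weakly coercive quasilinear problems with forcing, arXiv:1709.05187.

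\bibitem{TT} P.~Tak\'a\v c and K.~Tintarev, Generalized minimizer solutions for equations with the $p$-Laplacian and a potential term, {\em Proc. Roy. Soc. Edinburgh Sect. A} {\bf 138} (2008), 201--221.

\bibitem{Log} {\em Variational eigenvalue bounds and parameter limits for the fractional logarithmic $p$-Laplacian}, preprint, arXiv:2612.48769.

\end{thebibliography}

\end{document}
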